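\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Light rays and the boundary values of hyperbolic harmonic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A divergence computed along light rays gives an elementary proof of the
theorem of Baird and Wood that every real-analytic horizontally conformal
submersion from an open subset of Euclidean $3$-space to $\CC$ is the
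boundary value at infinity of a harmonic morphism on an open subset of
hyperbolic $4$-space. No twistor space, CR extension or superminimality is
used. It is also shown that 1) exactly one extension is holomorphic for a
positive Hermitian structure, 2) over a connected set, the only other
extension is its mirror image, and the two agree just when the boundary
foliation consists of circles and lines.
\end{abstract}

\section{Introduction}
The main result of Baird and Wood \cite[Theorem 5.6]{BW} (see also
\cite[Theorem S.13.5]{BW2}) relates the following two kinds of map. Here
$A^3$ is an open subset of $\RR^3=\{x_0=0\}\subset\RR^4$.

\smallskip
(M1) Real-analytic horizontally conformal submersions $f:A^3\to\CC$.

(M2) Germs at $A^3$ of real-analytic submersions $\phi:A^4\to\CC$, with
$A^4$ open in $\RR^4$ and $A^4\cap\RR^3=A^3$, which are hyperbolic harmonic
morphisms on $A^4\setminus\RR^3$.
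\smallskip

We do two things. Firstly, we prove directly that every $f$ in (M1) is the
restriction of some $\phi$ in (M2), and of exactly one \emph{positive}
$\phi$ (Theorem \ref{th:main}). This is the theorem of Baird and Wood.
Secondly, we find all extensions of $f$, positive or not (Proposition
\ref{prop:all}).

The terms have the following meanings. Points of $\RR^4$ are written
$(x_0,x)$ with $x\in\RR^3$, and $\pa_0=\pa/\pa x_0$. The operators $\nabla$
and $\Delta$ act in the three space variables, and a dot denotes the
complex-bilinear Euclidean product.

A submersion $f:A^3\to\CC$ is \emph{horizontally conformal} if
$\nabla f\cdot\nabla f=0$.

A \emph{hyperbolic harmonic morphism} is a map to $\CC$ which pulls back
local harmonic functions to functions harmonic for the metric
$(dx_0^2+dx\cdot dx)/x_0^2$. By \cite{Fu,Ish}, a complex-valued map is a
harmonic morphism if and only if it is harmonic and has null gradient. In
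our case this says
\begin{align}
x_0(\pa_0^2\phi+\Delta\phi)&=2\,\pa_0\phi\,, \label{H}\\
(\pa_0\phi)^2+\nabla\phi\cdot\nabla\phi&=0\,. \label{C}
\end{align}
For $\phi$ in (M2) these equations hold on $A^3$ too, by continuity. We call
such a $\phi$ an \emph{extension} of $\phi|A^3$.

An extension is \emph{positive} if, near $A^3$, it is holomorphic with
respect to a positive Hermitian structure, that is, an integrable orthogonal
almost complex structure inducing the standard orientation.

Positivity does not appear in the statement of the bijection in \cite{BW},
but the correspondence is constructed there from positive Hermitian
structures, and the condition is explicit in the generalization by Baird and
Pantilie \cite{BP}. It cannot be omitted: Example \ref{ex:inv} gives an $f$
with two extensions. (Also, `hyperbolic harmonic' in that statement must be
read as `hyperbolic harmonic morphism', since $x_0^3$ solves (\ref{H}).)

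The proof in \cite{BW} passes from $f$ to a shear-free ray congruence, by the
Sachs equations, then to a foliation of $\CC^4$ by null planes, a Hermitian
structure and a surface in $\CC P^3$. The map $f$ is extended as a CR
function. The holomorphic contact form shows that the fibres of the extension
are superminimal, and harmonicity then follows from a theorem of
\cite{Wood,Baird}. The proof in \cite{BP} also covers curved conformal
$3$-manifolds, which we do not consider. It rests on LeBrun's
$\mathcal H$-space, its contact twistor space and the twistorial construction
of \cite{Wood}. For the associated foliations, see also the CR treatment in
\cite{BE} and the evolution equations in \cite{BWe}.

Our extension is the one described in \cite[Remark 5.2]{BW}: carry $f$ along
light rays and make time imaginary. What we add is that both harmonic
morphism equations can be read off from this description. In coordinates
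following the rays, as in geometrical optics, the gradient of the transported
function multiplied by the Jacobian is a quadratic polynomial in time, and
the required divergence takes one line. This gives existence in \S 2 from the
chain rule and the inverse function theorem. In \S 3 we prove uniqueness,
with Frobenius' theorem as the only further tool, and \S 4 contains two
examples.

\section{Horizontally conformal maps and light rays}
Throughout this section $f=f_1+\ii f_2$ belongs to (M1).

\subsection{The frame of a horizontally conformal map}
Set
$$
Z=\nabla f\,,\qquad
U=\nabla f_1\times\nabla f_2\big/|\nabla f_1\times\nabla f_2|\,,
$$
so that $U$ is a unit tangent field to the fibres of $f$. Then
$\{Z,\ov Z,U\}$ is a basis of $\CC^3$ at each point, and the only non-zero
products of its members are $Z\cdot\ov Z>0$ and $U\cdot U=1$. Write $D_X$ for
the directional derivative, extended complex-linearly in $X$, and put
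$$
\kappa=Z\cdot D_UU\,.
$$
We need two standard identities (cf.\ \cite{book}).

\begin{lemma}\label{le:frame}
We have $\Delta f=-\kappa$, and $D_ZU=\rho Z$ for some function
$\rho:A^3\to\CC$.
\end{lemma}

\begin{proof}
Let $H$ be the Hessian of $f$. Differentiating $Z\cdot Z=0$, $Z\cdot U=0$ and
$U\cdot U=1$ along any vector $X$ gives
$$
H(X,Z)=0\,,\qquad Z\cdot D_XU=-H(X,U)\,,\qquad U\cdot D_XU=0\,.
$$
Hence $\Delta f=H(U,U)+2H(\ov Z,Z)/(Z\cdot\ov Z)=-\kappa$. Since
$H(Z,U)=H(U,Z)=0$, the vector $D_ZU$ is orthogonal to both $Z$ and $U$, so it
is a multiple of $Z$.
\end{proof}

\subsection{Transport along the rays}
The map
$$
F(t,y)=\big(t,\,y+tU(y)\big)\qquad(t\in\RR,\ y\in A^3)
$$
fixes each point $(0,y)$ and has invertible differential there. So the
equation
\begin{equation}\label{psi}
\psi\big(t,\,y+tU(y)\big)=f(y)
\end{equation}
defines a unique real-analytic germ $\psi(t,x)$ at each such point.

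\begin{proposition}\label{prop:rays}
The function $\psi$ satisfies
\begin{equation}\label{dS}
t(\pa_t^2\psi-\Delta\psi)=2\,\pa_t\psi\,,\qquad
(\pa_t\psi)^2=\nabla\psi\cdot\nabla\psi\,.
\end{equation}
\end{proposition}

\begin{proof}
We use the Minkowski metric $-dt^2+dx\cdot dx$, for which
$\grad\psi=-(\pa_t\psi)\pa_t+\nabla\psi$. Equations (\ref{dS}) say that
$t^{-2}\grad\psi$ is divergence-free for $t\ne0$ and that $\grad\psi$ is
null.

We work at the point $F(t,y)$, with $Z,U,\rho,\kappa$ evaluated at $y$. Put
$V=\pa_t+U$. By Lemma \ref{le:frame} and its conjugate,
\begin{equation}\label{dF}
\begin{aligned}
F_*Z&=(1+t\rho)Z\,, &\qquad F_*\ov Z&=(1+t\ov\rho)\ov Z\,,\\
F_*U&=U+tD_UU\,, & F_*\pa_t&=V\,.
\end{aligned}
\end{equation}
As $D_UU\in\Span\{Z,\ov Z\}$, the matrix of $F_*$ in the basis
$Z,\ov Z,U,\pa_t$ is triangular, with determinant
$j=(1+t\rho)(1+t\ov\rho)$.

The Minkowski products of $Z-t\kappa V$ with the four vectors (\ref{dF}) are,
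in order,
$$
0\,,\qquad(1+t\ov\rho)\,Z\cdot\ov Z\,,\qquad t\kappa-t\kappa=0\,,\qquad0\,.
$$
By (\ref{psi}), the values of $d\psi$ on the same vectors are
$0,\ Z\cdot\ov Z,\ 0,\ 0$. Therefore
\begin{equation}\label{grad}
\grad\psi=\frac{Z-t\kappa V}{1+t\ov\rho}
=\frac1j\,F_*\big(Z-t\kappa(1+t\rho)\,\pa_t\big)\,.
\end{equation}
The first expression is null, since $Z$ and $V$ are null and orthogonal. To
the second we apply the change of variables formula
$j\Div(j^{-1}F_*X)=\Div X$, where the right-hand side is the ordinary
divergence in the variables $(t,y)$. As $\kappa$ and $\rho$ do not depend on
$t$, this gives
$$
j\Div\big(t^{-2}\grad\psi\big)
=\frac{\Delta f}{t^2}-\frac{\pa}{\pa t}\Big(\frac\kappa t+\kappa\rho\Big)
=\frac{\Delta f+\kappa}{t^2}\,,
$$
which vanishes by Lemma \ref{le:frame}.
\end{proof}

\subsection{Passage to hyperbolic space}
Write $\psi=\sum b_n(x)t^n$. By the uniqueness of the germs $\psi$, the
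coefficients $b_n$ are defined on all of $A^3$. Near each point of $A^3$ the
series converges for small complex $t$, so
\begin{equation}\label{phi}
\phi_f(x_0,x)=\psi(\ii x_0,x)=\sum_{n\ge0}b_n(x)(\ii x_0)^n
\end{equation}
is a real-analytic function on an open set $A^4$ with $A^4\cap\RR^3=A^3$.

\begin{proposition}\label{prop:exist}
The germ $\phi_f$ is an extension of $f$.
\end{proposition}

\begin{proof}
We have $\phi_f|A^3=f$, so $\phi_f$ is submersive on a neighbourhood of
$A^3$. The substitution $t=\ii x_0$ turns (\ref{dS}) into (\ref{H}) and
(\ref{C}).
\end{proof}

\section{The boundary correspondence}
\subsection{Positive extensions}
We recall some standard facts. An almost Hermitian structure $J$ on an open
subset of $\RR^4$ is equivalent to its field of $(0,1)$-spaces
$\Pi=\{X+\ii JX\}$. This can be any field of \emph{null planes}, that is,
complex $2$-planes in $\CC^4$ with $\Pi^\perp=\Pi$. A function is holomorphic
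when its differential annihilates $\Pi$. By Frobenius' theorem, a
real-analytic $J$ is integrable if and only if $\Pi$ is involutive.

Let $\phi=\phi_1+\ii\phi_2$ belong to (M2), and set $f=\phi|A^3$. Putting
$x_0=0$ in (\ref{H}) gives
\begin{equation}\label{normal}
\pa_0\phi=0\quad\mbox{on }A^3\,.
\end{equation}
So $f$ is a submersion, and by (\ref{C}) \emph{it belongs to} (M1).

By (\ref{C}) again, exactly one positive almost Hermitian structure makes
$\phi$ holomorphic. It sends the Euclidean gradient of $\phi_1$ to that of
$\phi_2$, and turns $\ker d\phi$ through a right angle in the sense fixed by
the orientation. Its field of $(0,1)$-spaces $\Pi_\phi$ is thus
real-analytic, and $\phi$ is positive if and only if $\Pi_\phi$ is involutive
near $A^3$. Since $(\pa_0,U,\nabla f_1,\nabla f_2)$ is a positive basis,
(\ref{normal}) gives
\begin{equation}\label{Pi}
\Pi_\phi=\Span\{\pa_0+\ii U,\,Z\}\quad\mbox{on }A^3\,.
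\end{equation}

\begin{proposition}\label{prop:pos}
For $f$ in {\rm(M1)}, the extension $\phi_f$ is positive, and it is the only
positive extension of $f$.
\end{proposition}

\begin{proof}
Both assertions are local, so we work near a point of $A^3$ and continue all
real-analytic data holomorphically.

The local biholomorphism $G(s,y)=(s,\,y+\ii sU(y))$ of $\CC^4$ satisfies
$\phi_f(G(s,y))=f(y)$. The vector fields $\pa_s$ and $Z(y)$ commute and
annihilate $f(y)$. Hence their images
$$
G_*\pa_s=\pa_0+\ii U(y)\,,\qquad G_*Z=(1+\ii s\rho(y))\,Z(y)
$$
span an involutive field of null planes annihilated by $d\phi_f$. Its
restriction to $\RR^4$ is a Hermitian structure making $\phi_f$ holomorphic.
This structure is positive on $A^3$ by (\ref{Pi}), and so also nearby.

Conversely, let $\phi$ be a positive extension of $f$. Then $\Pi_\phi$
continues to an involutive holomorphic field of null planes, on whose leaves
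$\phi$ is constant. These leaves are flat, by a well-known argument (cf.\
\cite{BW2}). Indeed, for sections $X,Y,W$ of $\Pi_\phi$, the expression
$D_XY\cdot W$ is symmetric in $X,Y$, since $[X,Y]\cdot W=0$, and skew in
$Y,W$, since $Y\cdot W=0$. It therefore vanishes, so that
$D_XY\in\Pi_\phi^\perp=\Pi_\phi$, and each leaf is open in an affine plane.

By (\ref{Pi}), the leaf through $(0,y)$, $y\in A^3$, thus contains
$(-\ii t,\,y+tU(y))$ for small $t$. So $\phi(-\ii t,x)$ solves (\ref{psi}),
whence $\phi=\phi_f$.
\end{proof}

We have seen that restriction maps (M2) to (M1). Together with Propositions
\ref{prop:exist} and \ref{prop:pos}, this proves the theorem of Baird and
Wood:

\begin{theorem}\label{th:main}
Let $A^3$ be open in $\RR^3$. Every real-analytic horizontally conformal
submersion $f:A^3\to\CC$ extends to a real-analytic submersion
$\phi:A^4\to\CC$, with $A^4$ open in $\RR^4$ and $A^4\cap\RR^3=A^3$, which is
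a hyperbolic harmonic morphism on $A^4\setminus\RR^3$. Restriction to $A^3$
is a bijection from the positive germs in {\rm(M2)} onto {\rm(M1)}, with
inverse $f\mapsto\phi_f$ given by {\rm(\ref{psi})} and {\rm(\ref{phi})}.
\end{theorem}

\subsection{Arbitrary extensions}
We now determine what happens when positivity is dropped. Equations (\ref{H})
and (\ref{C}) are invariant under $x_0\mapsto-x_0$, so
$\phi_f^*(x_0,x)=\phi_f(-x_0,x)$ is also an extension of $f$.

\begin{proposition}\label{prop:all}
Let $A^3$ be connected and let $f$ belong to {\rm(M1)}.

{\rm(i)} The only extensions of $f$ are $\phi_f$ and $\phi_f^*$. Thus
restriction is a bijection from {\rm(M2)} modulo reflection onto {\rm(M1)}.

{\rm(ii)} We have $\phi_f=\phi_f^*$ if and only if each component of each
fibre of $f$ lies in a circle or a straight line.
\end{proposition}

\begin{proof}
(i) Let $\phi=\sum a_n(x)x_0^n$ be an extension of $f=a_0$. Equation
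(\ref{H}) reads
$$
a_1=0\,,\qquad n(n-3)\,a_n=-\Delta a_{n-2}\quad(n\ge2)\,.
$$
So $f$ determines the even coefficients and $a_3$ determines the odd ones.
The coefficient of $x_0^4$ in (\ref{C}) gives
$$
9a_3^2=-16a_2a_4-\nabla a_2\cdot\nabla a_2-2\,\nabla a_0\cdot\nabla a_4\,.
$$
Thus $f$ determines $a_3^2$. A real-analytic function on a connected open set
is determined by its square up to one overall sign, so $\phi$ is $\phi_f$ or
$\phi_f^*$.

(ii) By the recursion, $\phi_f=\phi_f^*$ if and only if $b_3\equiv0$ in
(\ref{phi}). Let $\gamma$ be the integral curve of $U$ with $\gamma(0)=y$. By
(\ref{psi}),
$$
f(y)=\psi\big(t,\,\gamma(-t)+t\gamma'(-t)\big)
=\psi\big(t,\,y-\tfrac12t^2\gamma''(0)+\tfrac13t^3\gamma'''(0)+O(t^4)\big)\,.
$$
As $b_1\equiv0$, the coefficient of $t^3$ gives
$$
b_3(y)=-\tfrac13\,Z\cdot\gamma'''(0)\,.
$$
A real vector is orthogonal to $Z$ exactly when it is a multiple of $U$. So
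$b_3\equiv0$ if and only if
$(\gamma'\times\gamma'')'=\gamma'\times\gamma'''$ vanishes along every
integral curve. The unit-speed curves with $\gamma'\times\gamma''$ constant
are precisely the arcs of circles and lines.
\end{proof}

\begin{remarks}
1. That (\ref{H}) leaves just $a_0$ and $a_3$ free is familiar from
scattering theory on asymptotically hyperbolic manifolds, see \cite{GZ}. The
point above is that (\ref{C}) then fixes $a_3$ up to sign.

2. Boundary foliations by circles are singled out in \cite[Remarks 5.7]{BW}
for another reason: they are those for which the extension has totally
geodesic fibres.

3. The proof of Proposition \ref{prop:rays} does not use analyticity. So, for
a $C^\infty$ horizontally conformal submersion $f$, formula (\ref{psi}) still
gives local solutions of (\ref{dS}), the harmonic morphism equations of the
de Sitter metric $(-dt^2+dx\cdot dx)/t^2$.
\end{remarks}

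\section{Examples}
Let $(r,\theta)$ be polar coordinates in the $(x_2,x_3)$-plane. Both
foliations below are taken from \cite[Examples 3.4 and 3.10]{BW}.

\begin{example}
Let $f=\ii x_1+r$ on $\{r>0\}$. The fibres are circles about the $x_1$-axis,
and $y\mapsto y+tU(y)$ increases $r^2$ by $t^2$. Hence
$\psi=\ii x_1+\sqrt{r^2-t^2}$, and
$$
\phi_f=\ii x_1+\sqrt{r^2+x_0^2}
$$
is the only extension of $f$ (cf.\ \cite[\S 6.2]{BW}).
\end{example}

\begin{example}\label{ex:inv}
On $A^3=\{r>1,\ |\theta|<\pi\}$ let
$$
f=\ii x_1+\theta+\sqrt{r^2-1}-\arccos(1/r)\,,
$$
whose fibres are involutes of unit circles. For either sign, put
$c=1\pm\ii x_0$ and $R=\sqrt{r^2-c^2}$, and define, near $A^3$ and with
principal branches,
$$
\phi_\pm=\ii x_1+\theta+R-\arccos(c/r)\,.
$$
Then $\phi_\pm|A^3=f$, \ $\pa_0\phi_\pm=x_0/R$ and
$r\,\pa_r\phi_\pm=(r^2-c)/R$. From these we obtain
$$
\nabla\phi_\pm\cdot\nabla\phi_\pm=-\frac{x_0^2}{R^2}\,,\qquad
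\pa_0^2\phi_\pm=\frac1R+\frac{c(c-1)}{R^3}\,,\qquad
\Delta\phi_\pm=\frac1R-\frac{c(c-1)}{R^3}\,,
$$
so (\ref{H}) and (\ref{C}) hold for both signs. For $x_0\neq0$ the two signs
give different values of $R$, and so of $\pa_0\phi_\pm$. Thus $\phi_+$ and
$\phi_-$ are distinct extensions of $f$, and the bijection of Theorem
\ref{th:main} does not hold on the whole of (M2).
\end{example}

\end{document}
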